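\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bmo}{{\rm BMO}}
\newcommand{\bmoa}{{\rm BMOA}}
\newcommand{\vmo}{{\rm VMO}}
\newcommand{\ball}{{\rm ball}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\Po}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}

\numberwithin{equation}{section}

\title[Extreme and exposed points in BMO]
{Extreme and exposed points in BMO\\ with the Garsia norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
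For $f\in L^2(\mathbb T)$, let $\Phi_f(z)$ be the variance of $f$ with respect to the harmonic measure at a point $z$ of the unit disk, so that $\sup\Phi_f^{1/2}$ is the Garsia norm on ${\rm BMO}$. Dyakonov proved that a unit-norm function which attains this supremum is an extreme point of the unit ball, and he asked for a description of all extreme points. We show that an element $f$ of the ball is extreme if and only if
$$\inf_{|z|<1}\frac{1-\Phi_f(z)}{1-|z|}=0.$$
The same criterion holds in ${\rm BMOA}$. Its analog holds for every set defined by an inequality $\Phi_f\le w$, with no assumption on the weight $w$. Each non-extreme point is the midpoint of two extreme ones. The unit-norm functions that attain the supremum turn out to be exactly the exposed points, and there are no strongly extreme points.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disk, $\T$ the unit circle, and $m$ the normalized Lebesgue measure on $\T$. The spaces $L^p=L^p(\T,m)$ and the Hardy spaces $H^p$, $0<p\le\infty$, have their usual meaning, and $H^p_0$ consists of the $H^p$ functions that vanish at the origin. We do not distinguish an $H^p$ function from its boundary values. The inner product in $L^2$ is $\langle u,v\rangle=\int_\T u\ov v\,dm$. For $z\in\D$ and $f\in L^1$, put
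$$d\om_z(\ze):=\frac{1-|z|^2}{|\ze-z|^2}\,dm(\ze),\qquad \Po f(z):=\int_\T f\,d\om_z.$$

The variance of a function $f\in L^2$ with respect to $\om_z$ is
\begin{equation}\label{eq:phi}
\Phi_f(z):=\Po(|f|^2)(z)-|\Po f(z)|^2=\min_{c\in\C}\int_\T|f-c|^2\,d\om_z,
\end{equation}
the minimum being reached at $c=\Po f(z)$. For fixed $z$, the map $f\mapsto\Phi_f(z)^{1/2}$ is a Hilbertian seminorm whose kernel consists of the constants. We denote the corresponding sesquilinear form by
$$\Gamma_{f,g}(z):=\Po(f\ov g)(z)-\Po f(z)\,\ov{\Po g(z)},$$
so that
\begin{equation}\label{eq:polar}
\Phi_{f\pm g}=\Phi_f+\Phi_g\pm2\,\re\Gamma_{f,g}.
\end{equation}
Two estimates follow directly from \eqref{eq:phi}. First, the density of $\om_z$ lies between $(1-|z|)/2$ and $2/(1-|z|)$, whence
\begin{equation}\label{eq:harnack}
\frac{1-|z|}{2}\,\Phi_g(0)\le\Phi_g(z)\le\frac{2}{1-|z|}\,\Phi_g(0),\qquad g\in L^2.
\end{equation}
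Second, if $\Po g$ is Lipschitz on $\D$ with constant $C$, then
\begin{equation}\label{eq:lip}
\Phi_g(z)\le C^2(1-|z|^2).
\end{equation}

The {\it Garsia norm} of $f$ is
$$\|f\|_G:=\sup_{z\in\D}\Phi_f(z)^{1/2}.$$
It is finite precisely when $f\in\bmo$; see \cite[Chapter VI]{G}. As usual, $\bmoa:=\bmo\cap H^2$, and $\vmo$ is the subspace of $\bmo$ on which $\Phi_f(z)\to0$ as $|z|\to1$. In all geometric statements below, functions that differ by a constant are identified. The closed unit balls for $\|\cdot\|_G$ are denoted by $\ball(\bmo)$ and $\ball(\bmoa)$. Recall that a point $f$ of a convex set $K$ is {\it extreme} if $f\pm g\in K$ forces $g=0$.

Extreme points in $\bmo$ and $\vmo$ were studied by Axler and Shields \cite{AS} for norms built from averages over arcs. The Garsia norm was taken up by Dyakonov \cite{D1}. He called $f$ {\it norm-attaining} if $\|f\|_G^2=\Phi_f(z_0)$ for some $z_0\in\D$, and proved in \cite[Theorem 2.7]{D1} that a norm-attaining function with $\|f\|_G=1$ is an extreme point of $\ball(\bmo)$. This settles the $\vmo$ case. He also produced bounded non-extreme functions of norm $1$, and asked whether his sufficient condition is necessary. In the recent note \cite{D2}, that question is listed as open, and the description of the extreme points of $\ball(\bmo)$ and $\ball(\bmoa)$ is posed as Problem 2. The same note asks about the strongly extreme points. We answer all of these questions.

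The criterion we obtain says that $f$ is non-extreme exactly when $1-\Phi_f(z)\ge c(1-|z|)$ for some $c>0$. One implication is a short step from Dyakonov's argument. If $\|f\pm g\|_G\le1$, then \eqref{eq:polar} gives $\Phi_g\le1-\Phi_f$, as he observed, and we add to this the lower bound in \eqref{eq:harnack}.

The converse is the substance of the paper. It calls for a nonconstant $g$ with
$$\Phi_g(z)=O(1-|z|)\quad\text{and}\quad\re\Gamma_{f,g}(z)=O(1-|z|).$$
Every smooth $g$ has the first property, but the second is delicate. For instance, if $f\in H^2$ and $g(z)=z$, then
$$\Gamma_{f,g}(z)=(1-|z|^2)\,\frac{f(z)-f(0)}{z},$$
and this is $O(1-|z|)$ only when $f$ is bounded. We find a perturbation $g$ adapted to $f$ by a duality argument based on estimates in $H^p$ with $p<1$.

Section 2 contains the statements. The criterion is proved in Section 3, and the results on exposed and strongly extreme points in Section 4. In Section 5 we exhibit a singular inner function which is not extreme, although its eighth power is.

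\section{Statement of results}

Our main result is the following.

\begin{thm}\label{thm:main}
A function $f\in\ball(\bmo)$ is an extreme point of $\ball(\bmo)$ if and only if
\begin{equation}\label{eq:crit}
\inf_{z\in\D}\frac{1-\Phi_f(z)}{1-|z|}=0.
\end{equation}
A function $f\in\ball(\bmoa)$ is an extreme point of $\ball(\bmoa)$ if and only if it satisfies the same condition.
\end{thm}

Dyakonov's theorem is the case in which the infimum in \eqref{eq:crit} is zero and is attained. Note also that an analytic function is extreme in $\ball(\bmoa)$ if and only if it is extreme in $\ball(\bmo)$. The analogous statement for $H^\infty$ and $L^\infty$ is false.

The proof uses no special property of $\bmo$. Let $X$ be one of the spaces $L^2$, $H^2$, $L^2_\R$ (the last consisting of the real-valued $L^2$ functions), taken modulo constants. Given a function $w:\D\to[0,\infty)$, consider the convex set
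$$K_w(X):=\{f\in X:\ \Phi_f\le w\text{ on }\D\}$$
and the quantity
$$\kappa_w(f):=\inf_{z\in\D}\frac{w(z)-\Phi_f(z)}{1-|z|}.$$
Thus $f\in X$ belongs to $K_w(X)$ if and only if $\kappa_w(f)\ge0$.

\begin{thm}\label{thm:weight}
Let $X$ be as above, let $w:\D\to[0,\infty)$ be an arbitrary function, and let $f\in K_w(X)$.

{\rm (a)} $f$ is an extreme point of $K_w(X)$ if and only if $\kappa_w(f)=0$.

{\rm (b)} If $f$ is not extreme, then there is a nonconstant Lipschitz function $u\in X$ such that both $f+u$ and $f-u$ are extreme points of $K_w(X)$.
\end{thm}

Theorem \ref{thm:main} is part (a) with $w\equiv1$. Part (b) shows that every non-extreme point of $\ball(\bmo)$ or $\ball(\bmoa)$ is the midpoint of two extreme points. This parallels a theorem of de Leeuw and Rudin \cite{dLR} about the unit sphere of $H^1$.

The perturbations needed for Theorem \ref{thm:weight} come from the next result. Given $f\in L^2$, let $\mathcal L_f$ be the vector space of all $g\in H^2_0$ such that
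$$g'\in H^\infty\quad\text{and}\quad\sup_{z\in\D}\frac{|\Gamma_{f,g}(z)|}{1-|z|}<\infty.$$

\begin{thm}\label{thm:key}
For every $f\in L^2$, the set $\{g':g\in\mathcal L_f\}$ is dense in $H^2$.
\end{thm}

For $0\le\al<\frac12$, put
$$\|f\|_{G,\al}:=\sup_{z\in\D}\frac{\Phi_f(z)^{1/2}}{(1-|z|)^\al}.$$
When $\al>0$, the $H^2$ functions with $\|f\|_{G,\al}<\infty$ form the analytic Lipschitz space $A^\al$; see \cite{D0}. Taking $w(z)=(1-|z|)^{2\al}$ in Theorem \ref{thm:weight}, we replace the sufficient condition of \cite[Theorem 2.9]{D1} by a criterion.

\begin{cor}\label{cor:lip}
Let $0<\al<\frac12$. A function $f\in A^\al$ with $\|f\|_{G,\al}\le1$ is an extreme point of the unit ball of $(A^\al,\|\cdot\|_{G,\al})$ if and only if
$$\inf_{z\in\D}\frac{(1-|z|)^{2\al}-\Phi_f(z)}{1-|z|}=0.$$
\end{cor}

We turn to functions with $\|f\|_\infty\le1$. These lie in $\ball(\bmo)$ and satisfy
$$1-\Phi_f=\Po(1-|f|^2)+|\Po f|^2.$$
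Both terms on the right are nonnegative, and the first is at least $\frac12(1-|z|)\int_\T(1-|f|^2)\,dm$. Theorem \ref{thm:main} therefore gives the following.

\begin{cor}\label{cor:bdd}
Suppose $f\in L^\infty$ and $\|f\|_\infty\le1$. Then $f$ is an extreme point of $\ball(\bmo)$ if and only if
$$|f|=1\ \text{ a.e. on }\T\qquad\text{and}\qquad\inf_{z\in\D}\frac{|\Po f(z)|^2}{1-|z|}=0.$$
If $f\in H^\infty$, the same conditions characterize extremality in $\ball(\bmoa)$.
\end{cor}

In particular, the inner function
$$S_0(z):=\exp\frac{z+1}{z-1}$$
is extreme in both balls, since $S_0(r)$ decays exponentially as $r\to1^-$. It is not norm-attaining, because $\Phi_{S_0}=1-|S_0|^2<1$ on $\D$. So the converse of \cite[Theorem 2.7]{D1} fails.

Corollary \ref{cor:bdd} also shows that the hypothesis $\log(1-|\ph|)\in L^1$ in \cite[Theorem 2.11]{D1} can be weakened to the assumption that $\ph$ is not inner. Likewise, the characterization of inner functions in \cite[Theorem 2.12]{D1} holds with $\bmoa$ in place of $\bmo$, as we now record.

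\begin{cor}\label{cor:inner}
Let $h\in H^\infty$ with $\|h\|_\infty=1$. If $h$ is inner, then $Bh$ is an extreme point of $\ball(\bmoa)$ for every nonconstant Blaschke product $B$. If $h$ is not inner, then $Bh$ is non-extreme in $\ball(\bmoa)$ for every Blaschke product $B$.
\end{cor}

Norm attainment has a geometric meaning of its own. A point $f$ in the unit ball of a normed space is {\it exposed} if there is a bounded linear functional $L$ with $\re L(h)<\re L(f)$ for every other point $h$ of the ball. Fix $0\le\al<\frac12$, let $X$ be $L^2$ or $H^2$ (modulo constants), and write
$$X_\al:=\{f\in X:\|f\|_{G,\al}<\infty\}.$$
These spaces include $\bmo$, $\bmoa$ and $A^\al$. We call $f\in X_\al$ norm-attaining if the supremum defining $\|f\|_{G,\al}$ is attained in $\D$.

\begin{thm}\label{thm:exposed}
A function $f$ is an exposed point of $\ball(X_\al)$ if and only if $\|f\|_{G,\al}=1$ and $f$ is norm-attaining.
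\end{thm}

The next theorem shows that $S_0$ is typical rather than exceptional. It also gives a negative answer to the question raised in \cite{D1} about the converse of Theorem 2.9 there. Let
$$d(f,g):=\Phi_{f-g}(0)^{1/2},$$
which is the $L^2$ distance between the representatives with mean zero.

\begin{thm}\label{thm:baire}
The metric space $(\ball(X_\al),d)$ is complete. Its extreme points form a dense $G_\delta$ set, and its exposed points form a dense set of first category. In particular, the extreme points that are not norm-attaining form a residual set.
\end{thm}

Finally, a point $f$ of a unit ball is {\it strongly extreme} if $\limsup_n\|f\pm g_n\|\le1$ (for both signs) implies $\|g_n\|\to0$. For $a\in\D$, let $\ph_a(z):=(a-z)/(1-\ov az)$. Since
\begin{equation}\label{eq:mobius}
\Phi_{\ph_a}=1-|\ph_a|^2,
\end{equation}
we have $\|\ph_a\|_G=1$.

\begin{thm}\label{thm:strong}
If $\|f\|_G\le1$, then
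$$\|f\pm\ph_a\|_G\le1+2\,\Phi_f(a)^{1/2},\qquad a\in\D.$$
Consequently, neither $\ball(\bmo)$ nor $\ball(\bmoa)$ has a strongly extreme point.
\end{thm}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:weight} and \ref{thm:key}}

We start with Theorem \ref{thm:key}, from which the other two will follow quickly. Put
$$k_z(\ze):=\frac1{1-\ov z\ze},\qquad V_fh(\ze):=\int_0^\ze f'(\xi)h(\xi)\,d\xi,$$
where $z\in\D$ and $f,h$ are analytic on $\D$. Three known facts will be used.

\smallskip
(A) For $0<p<1$, the Cauchy transform of a finite measure $\nu$ on $\T$ lies in $H^p$, with quasinorm at most $C_p\|\nu\|$; see \cite[Chapters 3 and 4]{Du}. Since $k_z$ is the Cauchy transform of $\om_z$, every finite sum satisfies
$$\Big\|\sum_jc_jk_{z_j}\Big\|_p\le C_p\sum_j|c_j|.$$

(B) For $0<p<1$, the space $H^p_0$ is closed in $L^p$, and $H^p_0\cap L^2=H^2_0$ by Smirnov's theorem; see \cite[Chapters 2 and 3]{Du}.

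\smallskip
(C) If $f\in H^2$, then $V_f$ maps $H^{2/3}$ boundedly into $H^{1/2}$. This is a case of \cite[Theorem 1]{AC}, by which $V_f:H^p\to H^q$ is bounded for $0<q<p<\infty$ whenever $f\in H^s$ and $1/q=1/p+1/s$. The estimate goes back to Calder\'on \cite{C}: the area function of $V_fh$ is at most the area function of $f$ times the nontangential maximal function of $h$.

\smallskip
The first lemma isolates the duality argument. It is modeled on Aleksandrov's proof \cite{Al} that continuous functions are dense in model spaces. A related way of producing bounded functions from weak-type estimates is due to Davie and {\O}ksendal \cite{DO}.

\begin{lem}\label{lem:dual}
Let $\mathcal U\subset L^2$ be a nonempty absolutely convex set which is bounded in $L^p$ for some $p\in(0,1)$. Then
$$Y:=\Big\{\ga\in H^2:\ \sup_{u\in\mathcal U}|\langle u,\ga\rangle|<\infty\Big\}$$
is a dense subspace of $H^2$.
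\end{lem}

\begin{proof}
Let $\psi\in H^2$ be orthogonal to $Y$. Denote by $P_+$ the orthogonal projection of $L^2$ onto $H^2$, and by $K$ the closure of $P_+\mathcal U$ in $H^2$. We claim that $n\psi\in K$ for every positive integer $n$. Otherwise, the Hahn--Banach theorem would provide $\ga\in H^2$ with
$$\sup_{u\in\mathcal U}|\langle u,\ga\rangle|=\sup_{v\in K}|\langle v,\ga\rangle|<|\langle n\psi,\ga\rangle|.$$
Such a $\ga$ lies in $Y$ and is not orthogonal to $\psi$, a contradiction.

Choose $u_n\in\mathcal U$ with $\|P_+u_n-n\psi\|_2\le1$, and define $h_n\in H^2_0$ by $\ov{h_n}=(u_n-P_+u_n)/n$. Then
$$\ov{h_n}+\psi=\frac{u_n}{n}+\frac{n\psi-P_+u_n}{n}.$$
The first term on the right tends to $0$ in $L^p$. The second tends to $0$ in $L^2$, and hence in $L^p$. Thus $h_n\to-\ov\psi$ in $L^p$, and (B) gives $\ov\psi\in H^2_0$. Since $\psi\in H^2$, it follows that $\psi=0$.
\end{proof}

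Next we split $\Gamma_{f,g}(z)/(1-|z|^2)$ into an analytic part, an antianalytic part and a remainder. The splitting is in the spirit of Calder\'on's treatment \cite{C} of his first commutator. For $f\in H^2$ and $g\in H^2_0$ with $g'\in H^2$, set
$$A(z):=\langle f\,\ov{k_z},\ze g'\rangle,\qquad B(z):=\langle V_fk_z,\ze g'\rangle,$$
$$Q_zg(\ze):=\frac{g(\ze)-g(z)}{\ze-z},\qquad R(z):=\int_\T f\cdot\ov{\ze\,(Q_zg-g')}\,d\om_z.$$
Here $\ze$ denotes the independent variable. Integration by parts gives
$$V_fk_z(\ze)=f(\ze)k_z(\ze)-f(0)-\int_0^\ze f(\xi)k_z'(\xi)\,d\xi,$$
so that $f\mapsto V_fk_z$ is a bounded operator on $H^2$ for each fixed $z$.

\begin{lem}\label{lem:identity}
For such $f$ and $g$, we have
\begin{equation}\label{eq:identity}
\frac{\Gamma_{f,g}(z)}{1-|z|^2}=A(z)+B(z)-A(0)+R(z),\qquad z\in\D.
\end{equation}
\end{lem}

\begin{proof}
For fixed $z$, each term is a bounded sesquilinear form in $(f,g')\in H^2\times H^2$. We may therefore take $f=\ze^n$ and $g=\ze^l$, with $n\ge0$ and $l\ge1$. Write $z^{[j]}:=\int_\T\ze^j\,d\om_z$, which equals $z^j$ for $j\ge0$ and $\ov z^{\,|j|}$ for $j<0$. Let $s:=\min(n,l)$. Then
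$$\Gamma_{f,g}(z)=z^{[n-l]}-z^n\ov z^{\,l}=z^{[n-l]}(1-|z|^{2s}).$$
We have $A(z)=lz^{n-l}$ if $n\ge l$, and $A(z)=0$ otherwise. For $n\ge1$,
$$V_fk_z=\sum_{j\ge0}\frac{n}{n+j}\,\ov z^{\,j}\ze^{n+j},$$
while $V_f=0$ for $n=0$. Hence $B(z)=n\ov z^{\,l-n}$ if $n\le l$, and $B(z)=0$ otherwise. In all cases,
\begin{equation}\label{eq:AB}
A(z)+B(z)-A(0)=s\,z^{[n-l]}.
\end{equation}
Finally, $\ze Q_zg=\sum_{j=1}^lz^{l-j}\ze^j$, and so
$$R(z)=\sum_{j=1}^l\ov z^{\,l-j}z^{[n-j]}-l\,z^{[n-l]}.$$
The $j$th term of the sum equals $|z|^{2(s-j)}z^{[n-l]}$ when $j\le s$, and $z^{[n-l]}$ when $j>s$. Therefore
$$R(z)=z^{[n-l]}\left(\frac{1-|z|^{2s}}{1-|z|^2}-s\right).$$
Adding this to \eqref{eq:AB} yields \eqref{eq:identity}.
\end{proof}

The remainder is under control as soon as $g'$ is small where $f$ is large. Let $Mf(\xi)$ be the supremum of $m(J)^{-1}\int_J|f|\,dm$ over all closed arcs $J$ of positive length containing $\xi$, the whole circle included.

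\begin{lem}\label{lem:remainder}
Suppose $f\in H^2$, $g'\in H^\infty$, and $|g'|\,Mf\le1$ a.e. on $\T$. Then $|R(z)|\le13$ for all $z\in\D$.
\end{lem}

\begin{proof}
Since $|f|\le Mf$ a.e., we have $\int_\T|fg'|\,d\om_z\le1$. It remains to show that
\begin{equation}\label{eq:twelve}
\int_\T|f|\,|Q_zg|\,d\om_z\le12.
\end{equation}
Fix $z$. For $\rho>1-|z|$, put
$$E_\rho:=\{\ze\in\T:|\ze-z|\le\rho\},\qquad a_\rho:=\int_{E_\rho}|f|\,dm.$$
The set $E_\rho$ is an arc of diameter at most $2\rho$, so $m(E_\rho)\le\rho$.

Given $\xi\in\T$, let $\sigma:=\max(\rho,|\xi-z|)$. The arc $E_\sigma$ contains both $\xi$ and $E_\rho$, whence $a_\rho\le\sigma Mf(\xi)$. Because $|\xi-z|=|1-\ov z\xi|$ and $\re(1-\ov z\xi)>0$, we also have $\sigma\le|\rho+1-\ov z\xi|$. It follows that
\begin{equation}\label{eq:maxpr}
a_\rho|g'(\xi)|\le|\rho+1-\ov z\xi|
\end{equation}
for almost every $\xi\in\T$. The function $\rho+1-\ov z\xi$ of $\xi$ has no zeros in the closed disk. By the maximum principle, \eqref{eq:maxpr} holds for all $\xi\in\D$ as well.

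Now let $\ze\in E_\rho$. For $\xi$ on the segment $[z,\ze]$, convexity gives
$$|1-\ov z\xi|\le\max(1-|z|^2,|\ze-z|)\le2\rho.$$
Since $Q_zg(\ze)$ is the average of $g'$ over this segment, \eqref{eq:maxpr} implies $a_\rho|Q_zg(\ze)|\le3\rho$. Consequently,
$$\int_{E_\rho}|f|\,|Q_zg|\,dm\le3\rho.$$
Using $|\ze-z|^{-2}=2\int_{|\ze-z|}^\infty\rho^{-3}\,d\rho$ and Fubini's theorem, we obtain
$$\int_\T|f|\,|Q_zg|\,d\om_z\le2(1-|z|^2)\int_{1-|z|}^\infty3\rho^{-2}\,d\rho=6(1+|z|),$$
which proves \eqref{eq:twelve}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Write $f=f_1+\ov{f_2}$ with $f_1,f_2\in H^2$. For $g\in H^2$, the product $f_2g$ is in $H^1$, and so $\Gamma_{\ov{f_2},g}=0$. Thus $\mathcal L_f=\mathcal L_{f_1}$, and we may assume that $f\in H^2$.

By the Hardy--Littlewood maximal theorem, $1+Mf\in L^2$. Let $F\in H^2$ be an outer function with this modulus on $\T$; then $|F|\ge1$ on $\D$. Let $\mathcal U\subset L^2$ be the absolutely convex hull of the functions
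\begin{equation}\label{eq:generators}
\ov F\,k_z,\qquad\ov\ze\,f\,\ov{k_z},\qquad\ov\ze\,V_fk_z\qquad(z\in\D).
\end{equation}
Each element of $\mathcal U$ has the form
$$\ov Fh_1+\ov\ze\,f\,\ov{h_2}+\ov\ze\,V_fh_3,$$
where each $h_i$ is a finite sum $\sum_jc_jk_{z_j}$ with $\sum_j|c_j|\le1$. By (A), the $h_i$ range over a bounded subset of $H^{2/3}$. H\"older's inequality bounds the $L^{1/2}$ quasinorms of the first two terms by $\|F\|_2\|h_1\|_{2/3}$ and $\|f\|_2\|h_2\|_{2/3}$, and (C) takes care of the third. Hence $\mathcal U$ is bounded in $L^{1/2}$, and the space $Y$ of Lemma \ref{lem:dual} is dense in $H^2$.

Take $\ga\in Y$, and let $g$ be the primitive of $\ga$ with $g(0)=0$. The inner products of the three functions in \eqref{eq:generators} with $\ga$ are, respectively,
$$\ov{F(z)\ga(z)},\qquad A(z),\qquad B(z).$$
All three are therefore bounded on $\D$. Boundedness of $F\ga$ shows that $g'\in H^\infty$ and that $|g'|\,Mf$ is essentially bounded on $\T$. Lemma \ref{lem:remainder}, applied to a multiple of $g$, shows that $R$ is bounded too. By \eqref{eq:identity}, $g\in\mathcal L_f$.
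\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:weight} and \ref{thm:main}]
Suppose first that $\kappa_w(f)=0$ and $f\pm u\in K_w(X)$. Averaging the two identities \eqref{eq:polar}, as in \cite{D1}, we get $\Phi_f+\Phi_u\le w$. By \eqref{eq:harnack},
$$\frac12\,\Phi_u(0)\le\frac{w(z)-\Phi_f(z)}{1-|z|},\qquad z\in\D.$$
Hence $\Phi_u(0)=0$ and $u$ is constant. Thus $f$ is extreme.

Now suppose that $\kappa_w(f)>0$. Theorem \ref{thm:key} provides a nonzero $g\in\mathcal L_f$. For $\la\in\C$, put $u_\la:=\la g$ if $X$ is $L^2$ or $H^2$, and $u_\la:=\re(\la g)$ if $X=L^2_\R$. In the latter case $f$ is real, so that $\Gamma_{f,u_\la}=\re\Gamma_{f,\la g}$. In every case, $u_\la$ is a Lipschitz function in $X$ that depends $\R$-linearly on $\la$, and
$$\Phi_{u_\la}\le|\la|^2\Phi_g,\qquad|\Gamma_{f,u_\la}|\le|\la|\,|\Gamma_{f,g}|,\qquad\Phi_{u_\la}(0)\ge\tfrac12|\la|^2\|g\|_2^2.$$
From \eqref{eq:polar}, \eqref{eq:lip} and the definition of $\mathcal L_f$, we obtain a constant $C$ such that
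\begin{equation}\label{eq:perturb}
|\Phi_{f+u_\la}(z)-\Phi_f(z)|\le C(|\la|+|\la|^2)(1-|z|),\qquad z\in\D,\ \la\in\C.
\end{equation}

Consider the function $q(\la):=\kappa_w(f+u_\la)$. It is finite by \eqref{eq:perturb}. Being an infimum of concave functions, it is concave, and hence continuous on $\C$. We have $q(0)>0$. Taking $z=0$ in the infimum shows that $q(\la)\to-\infty$ as $|\la|\to\infty$. Therefore $\Omega:=\{q\ge0\}$ is a compact convex set with $0$ in its interior, and $q=0$ on $\partial\Omega$.

Let $t(\theta)>0$ be defined by $t(\theta)e^{i\theta}\in\partial\Omega$. This is a continuous $2\pi$-periodic function. The difference $t(\theta)-t(\theta+\pi)$ takes opposite values at $0$ and $\pi$, so it vanishes somewhere. We thus find $\la\ne0$ with $q(\la)=q(-\la)=0$. The functions $f\pm u_\la$ lie in $K_w(X)$, and $u_\la$ is nonconstant, so $f$ is not extreme. Moreover, $f\pm u_\la$ are both extreme by the first paragraph. This proves (a) and (b). Theorem \ref{thm:main} is the case $w\equiv1$.
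\end{proof}

\noindent{\it Remark.} Estimate \eqref{eq:perturb} holds for every $g\in\mathcal L_f$, and $\mathcal L_f$ is infinite-dimensional. Hence every face of $K_w(X)$ with more than one point is infinite-dimensional. For $X=L^2$ or $H^2$, the same estimate shows that a non-extreme point is the center of a complex disk contained in $K_w(X)$. So the complex extreme points coincide with the ordinary ones.

\section{Proofs of Theorems \ref{thm:exposed}, \ref{thm:baire} and \ref{thm:strong}}

In this section we write
$$N_z(f):=\frac{\Phi_f(z)^{1/2}}{(1-|z|)^\al},\qquad\|f\|:=\|f\|_{G,\al}=\sup_{z\in\D}N_z(f),$$
and we let $X_\al^0$ be the space of those $g\in X_\al$ for which $N_z(g)\to0$ as $|z|\to1$. Since $N_z(g)$ is continuous in $z$, every element of $X^0_\al$ is norm-attaining.

For $f\in X_\al$ and $0<r<1$, put $f_r(\ze):=\Po f(r\ze)$. These dilations have three properties. First, $\|f_r\|\le\|f\|$, because $f_r$ is an average of rotations of $f$. Second, $f_r\in X^0_\al$, by \eqref{eq:lip} and the assumption $\al<\frac12$. Third, $f_r\to f$ in $L^2$ as $r\to1$, so \eqref{eq:harnack} gives $N_z(f-f_r)\to0$ uniformly on compact subsets of $\D$.

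The next lemma uses the method of convex combinations of Axler, Berg, Jewell and Shields \cite{ABJS}. It reflects the fact that spaces such as $\vmo$ are $M$-ideals in their biduals; see \cite{P}. We give a direct proof.

\begin{lem}\label{lem:abjs}
If $f\in X_\al$ and $\|f\|=1$, then there is a nonconstant $g\in X_\al^0$ with $\|f-g\|\le1$.
\end{lem}

\begin{proof}
Let $c_n:=\frac12(\frac23)^n$ for $n\ge1$, so that $\sum_{n\ge1}c_n=1$ and $\sum_{n\ge k}c_n=3c_k$. Choose inductively dilations $g_n=f_{r_n}$ and radii $0=\rho_0<\rho_1<\dots$, with $\rho_n\to1$, such that
\begin{align*}
N_z(f-g_n)&\le c_n&&\text{for }|z|\le\rho_{n-1},\\
N_z(g_j)&\le c_{n+1}&&\text{for }|z|\ge\rho_n\text{ and }1\le j\le n.
\end{align*}
At the $n$th step, one picks $r_n$ first and then $\rho_n$.

Put $g:=\sum_nc_ng_n$. The series converges in $L^2$, and $N_z(g)\le\sum_nc_nN_z(g_n)$, so $g\in X_\al^0$ by dominated convergence. The Fourier coefficients of $g$ are $\widehat f(j)\sum_nc_nr_n^{|j|}$, so $g$ is nonconstant.

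Given $z\in\D$, take $k\ge1$ with $\rho_{k-1}\le|z|\le\rho_k$. Then $N_z(f-g_n)$ is at most $1+c_k$ for $n<k$, at most $2$ for $n=k$, and at most $c_k$ for $n>k$. Hence
$$N_z(f-g)\le\sum_nc_nN_z(f-g_n)\le\sum_{n<k}c_n+2c_k+c_k\sum_{n\ne k}c_n\le1,$$
since $\sum_{n<k}c_n=1-3c_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exposed}]
Suppose that $\|f\|=N_{z_0}(f)=1$, and define
$$L(h):=\frac{\Gamma_{h,f}(z_0)}{(1-|z_0|)^{2\al}}.$$
This functional is bounded by the Cauchy--Schwarz inequality, and $L(f)=1$. If $\|h\|\le1$ and $\re L(h)\ge1$, then
$$N_{z_0}(h-f)^2=N_{z_0}(h)^2+1-2\,\re L(h)\le0,$$
so $h-f$ is constant. Thus $f$ is exposed.

Conversely, an exposed point has norm $1$. Assume that $\|f\|=1$ and that $f$ is not norm-attaining. Let $L$ be any functional with $\re L(f)=\|L\|=1$. We must find another point of the ball at which $\re L=1$.

Let $g\in X_\al^0$ and $\eps>0$. Choose $\rho<1$ with $N_z(g)\le\eps$ for $|z|>\rho$. The maximum of $N_z(f)$ over $|z|\le\rho$ is less than $1$. Hence, for all sufficiently small real $t$,
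$$1+t\,\re L(g)\le\|f+tg\|\le1+\eps|t|.$$
Since $\eps$ is arbitrary, $\re L(g)=0$. Taking $g$ from Lemma \ref{lem:abjs}, we obtain a point $f-g$ of the ball, distinct from $f$, with $\re L(f-g)=1$. So $f$ is not exposed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:baire}]
By \eqref{eq:harnack}, the seminorms $N_z$ are Lipschitz with respect to $d$, uniformly for $z$ in a compact subset of $\D$. Therefore $\ball(X_\al)$ is closed in the Hilbert space $X$, and is complete. By Theorem \ref{thm:weight}, its set of extreme points is
$$\bigcap_{n\ge1}\ \bigcup_{z\in\D}\left\{f\in\ball(X_\al):\ (1-|z|)^{2\al}-\Phi_f(z)<\frac{1-|z|}{n}\right\},$$
which is a $G_\delta$. By Theorem \ref{thm:exposed}, the set of exposed points is the union of the closed sets
$$\mathcal E_n:=\Big\{f\in\ball(X_\al):\ \max_{|z|\le1-1/n}N_z(f)=1\Big\}.$$
Each $\mathcal E_n$ has empty interior, since $tf\notin\mathcal E_n$ whenever $\|f\|\le1$ and $0<t<1$.

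It remains to check that the exposed points, and hence the extreme points, are dense. Any $f$ in the ball is the $d$-limit of $rf_r$ as $r\to1$. So it suffices to approximate a function $h\in X_\al^0$ with $\|h\|<1$. For $a\in\D$, we have $\ph_a\in X_\al^0$ by \eqref{eq:lip}, and $\|\ph_a\|\ge N_a(\ph_a)\ge1$ by \eqref{eq:mobius}. Thus there is $t\in(0,2)$ with $\|h+t\ph_a\|=1$. The function $h+t\ph_a$ lies in $X_\al^0$, so it is norm-attaining and therefore exposed. Its distance from $h$ is $t(1-|a|^2)^{1/2}$, which tends to $0$ as $|a|\to1$. The last assertion of the theorem now follows from Baire's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Fix $a,z\in\D$ and let $\tau:=|\ph_a(z)|$. Harnack's inequality gives $\om_z\le\frac{1+\tau}{1-\tau}\,\om_a$. Together with \eqref{eq:phi} and \eqref{eq:mobius}, this yields
$$\Phi_f(z)\,\Phi_{\ph_a}(z)\le\frac{1+\tau}{1-\tau}\,\Phi_f(a)\,(1-\tau^2)\le4\,\Phi_f(a).$$
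Since $x+y\le1+xy$ for $x,y\in[0,1]$, we conclude that
$$\Phi_{f\pm\ph_a}(z)^{1/2}\le\Phi_f(z)^{1/2}+\Phi_{\ph_a}(z)^{1/2}\le1+2\,\Phi_f(a)^{1/2}.$$
By Fatou's theorem, $\Phi_f$ has radial limit $0$ almost everywhere, so there are points $a_n\in\D$ with $\Phi_f(a_n)\to0$. The functions $\ph_{a_n}$ are analytic, have norm $1$, and satisfy $\limsup_n\|f\pm\ph_{a_n}\|_G\le1$. Hence $f$ is not strongly extreme.
\end{proof}

\section{Example: a non-extreme inner function}

Every nonconstant inner function has Garsia norm $1$, and those with a zero in $\D$ are extreme. For a singular inner function
$$S_\mu(z):=\exp\left\{-\int_\T\frac{\ze+z}{\ze-z}\,d\mu(\ze)\right\},$$
we have $|S_\mu|=e^{-\Po\mu}$, where $\Po\mu$ is the Poisson integral of $\mu$. By Corollary \ref{cor:bdd}, $S_\mu$ is extreme (in either ball) if and only if
$$\sup_{z\in\D}\left\{2\Po\mu(z)-\log\frac1{1-|z|}\right\}=\infty.$$
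We show that both alternatives occur among the multiples of a single nonzero measure.

Let $n_k:=2^{2^k}$ for $k\ge0$, and put
$$p_0:=1,\qquad p_k(e^{it}):=\prod_{j=1}^k(1+\cos n_jt).$$
The measures $p_k\,dm$ converge weak-$*$ to a Riesz product $\mu$, which is a singular probability measure; see \cite[Chapter V, \S7]{Z}. The polynomial $p_k-p_{k-1}$ has nonnegative Fourier coefficients with sum $2^{k-1}$, and its frequencies $j$ satisfy $n_k/2\le|j|\le2n_k$. Consequently,
\begin{equation}\label{eq:riesz}
\Po\mu(z)\le1+\sum_{k\ge1}2^{k-1}|z|^{n_k/2},\qquad\Po\mu(r)\ge2^kr^{2n_k}\quad(0<r<1,\ k\ge1).
\end{equation}

The range $n_{k-1}/2<j\le n_k/2$ consists of $2^{k-1}$ dyadic blocks, and each block contributes at least $\frac12$ to the harmonic series. Thus
$$\log\frac1{1-r}=\sum_{j\ge1}\frac{r^j}{j}\ge\sum_{k\ge1}2^{k-2}r^{n_k/2}.$$
The first inequality in \eqref{eq:riesz} now gives
$$\Po\mu(z)\le1+2\log\frac1{1-|z|}.$$
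For $S:=S_{\mu/4}$, we therefore have $|S(z)|^2\ge e^{-1/2}(1-|z|)$. So $S$ is a nonconstant inner function which is extreme neither in $\ball(\bmo)$ nor in $\ball(\bmoa)$.

On the other hand, let $r_k:=1-1/(2n_k)$. Then $r_k^{2n_k}\ge\frac14$, and the second inequality in \eqref{eq:riesz} gives $\Po\mu(r_k)\ge2^{k-2}$. Hence
$$\frac{|S^8(r_k)|^2}{1-r_k}=2n_k\,e^{-4\Po\mu(r_k)}\le2\left(\frac2e\right)^{2^k}\to0,$$
and $S^8$ is an extreme point of both balls.

\end{document}
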